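\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qpbar}{\overline{\Q}_p}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}

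\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Steinberg points of Hida families and non-vanishing of $\cL$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Greenberg's non-vanishing conjecture for $\cL$-invariants at the
general member of a Hida family. We prove that a family of Hilbert modular
forms which is not locally split at every prime above $p$ acquires, after a
solvable base change and on the same irreducible component, a point that is
Steinberg at all primes above $p$. Over a field of odd degree this covers every
family without complex multiplication. We deduce that the adjoint
$\cL$-invariant is generically non-zero on that component. In the anomalous,
residually non-split case no base change is needed, and over $\Q$ we then also
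treat the higher symmetric powers.
\end{abstract}

\section*{Introduction}

Let $p$ be an odd prime. The $p$-adic $L$-function of an ordinary motive can
vanish at a critical point merely because its interpolation factor does. To such
a trivial zero Greenberg \cite{Gr} attached a number $\cL$, defined by Galois
cohomology, and he conjectured that it is never zero. The adjoint
representation $\ad^0\rho_f$ of an ordinary elliptic newform $f$ always has a
trivial zero. Hida showed that, up to a non-zero constant,
\begin{equation}\label{eq:hida}
\cL(\ad^0\rho_f)=\frac{a_p'(k)}{a_p(k)},
\end{equation}
where $k$ is the weight of $f$ and $a_p$ is the $U_p$-eigenvalue on the
ordinary family through $f$. The function $a_p$ is not constant, and this led
him to the following result.

\begin{thm}[\cite{Hi04}]\label{thm:hida}
In an ordinary family of elliptic cusp forms, the adjoint $\cL$-invariant is
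non-zero for almost all members.
\end{thm}

It is natural to ask for the same statement over a totally real field $F$, and
for higher symmetric powers. If $F$ has $d$ primes above $p$, the right side of
\eqref{eq:hida} is replaced by the Jacobian determinant of $d$ Hecke
eigenvalues with respect to $d$ weights \cite{Hi06}. For $d>1$ the
non-constancy of the eigenvalues does not prevent it from vanishing
identically. For symmetric powers the derivatives are taken in directions that
leave the family. To our knowledge, the results on these two problems are the
following.

(1) For an elliptic curve with multiplicative reduction at all primes above
$p$, Greenberg \cite{Gr} and Hida \cite{Hi09} expressed the invariants through
logarithms of Tate periods. When $p$ splits completely these are non-zero by
\cite{BDGP}. This takes care of the families through such a curve.

(2) For families with complex multiplication (CM) the invariants are regulators
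of $p$-units \cite{Hi06,Har13}. Their non-vanishing is a question about
logarithms of algebraic numbers.

(3) Harron \cite{Har12} and Harron--Jorza \cite{HJ} found analogues of
\eqref{eq:hida} for symmetric powers. The vanishing of Selmer groups that is
needed to define the invariants was proved by Newton and Thorne
\cite{NT23,NT21}. These works do not decide whether the invariants vanish.

In this paper we solve the problem for the adjoint representation up to a
solvable base change, with no hypothesis on the residual representation or on
the ramification of $p$. The way to it is a geometric question of independent
interest: which families contain a form that is Steinberg at $p$? Level raising
theorems \cite{Ri,Gee} produce such forms in a given residual class, but they
do not control the irreducible component on which the new form lies.

Let us fix the terminology; details are in Section \ref{sec:hida}. A
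\emph{Hida family} $\II$ over $F$ is an irreducible component of the cuspidal
nearly ordinary Hecke algebra. An arithmetic point $P$ of $\II$ has a Galois
representation $\rho_P$, which is upper triangular on the decomposition group
$G_\p$ for each $\p\mid p$. We call $\II$ \emph{non-split at $\p$} if
$\rho_P|_{G_\p}$ is indecomposable for some $P$. A \emph{Steinberg point} is a
point of parallel weight two whose automorphic representation is a twist of the
Steinberg representation at every $\p\mid p$. A property holds
\emph{generically} if it holds at all arithmetic points outside a proper
Zariski closed subset. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\II$ be a Hida family over $F$ which is non-split at one or more primes
above $p$. Then there are a totally real field $F'$, obtained from $F$ by
successive cyclic extensions, and a Hida family $\II'$ over $F'$ containing the
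base change of $\II$, such that
\begin{enumerate}
\item $\II'$ has a Steinberg point;
\item $\cL(\ad^0\rho_P)\neq0$ generically on $\II'$.
\end{enumerate}
If $[F:\Q]$ is odd, the hypothesis holds for every family without CM.
\end{thm}

In any degree, the hypothesis holds for a family with a non-CM member of weight
two that is square integrable at some finite place \cite{Zh}. It also holds for
the family of a non-CM elliptic curve \cite[IV, Appendix]{Se}. Some hypothesis
is needed, since a CM family has no Steinberg point.

The base change is often unnecessary. Here is the simplest instance.

\begin{cor}\label{cor:ell}
Let $E$ be a modular elliptic curve over $F$ with $E[p]$ absolutely
irreducible. Suppose that for each $\p\mid p$ the curve has good ordinary
reduction, $a_\p(E)\equiv\pm1\pmod p$, and $G_\p$ acts on $E[p]$ through a
non-abelian group. Then the Hida family through $E$ has a Steinberg point, and
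its adjoint $\cL$-invariant is generically non-zero.
\end{cor}

For $p=3$ the congruence is automatic. Over $\Q$ a condition of the same kind
gives all the symmetric powers that have a trivial zero of adjoint type. Let
$\omega$ be the mod $p$ cyclotomic character.

\begin{thm}\label{thm:sym}
Consider an irreducible ordinary family of elliptic cusp forms whose residual
representation $\bar\rho$ is absolutely irreducible. Suppose that
$\bar\rho|_{G_{\Q_p}}$ is a twist of
$\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$, and that the
class of $*$ in $\Q_p^\times\otimes\overline{\mathbf F}_p$ is not a multiple of
the class of $p$. Then for every odd $n\geq1$,
\[
\cL\big(\Sym^{2n}\rho_P\otimes(\det\rho_P)^{-n}\big)\neq0
\]
for all but finitely many members $P$ of the family.
\end{thm}

This applies to the family of any elliptic curve over $\Q$ with good reduction
at $p$ and $a_p\equiv\pm1\pmod p$, provided $E[p]$ is irreducible and not split
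at $p$. Indeed the class of $*$ is then a non-zero class of units.

We do not prove Greenberg's conjecture for any prescribed form. Moreover the
base change of $\II$ is in general a proper closed subset of $\II'$. So generic
non-vanishing over $F$ itself remains open for families without Steinberg
points.

We now outline the proof of Theorem \ref{thm:main}. It combines two results.
Let $G_\p^c$ be the closed commutator subgroup of $G_\p$. For an arithmetic
point $P$ put
\begin{equation}\label{eq:depth}
s_\p(P)=\min\big\{\val\big(\tr\rho_P(g\sigma)-\tr\rho_P(g)\big):\
g\in G_F,\ \sigma\in G_\p^c\big\}\in[0,\infty].
\end{equation}
This measures the precision to which $\rho_P|_{G_\p}$ looks split. Write the
ratio of the two diagonal characters at $\p$ as $\eps\eta_\p$, where $\eps$ is
the cyclotomic character.

\begin{thm}\label{thm:crit}
Let $\Sigma$ be a non-empty set of primes above $p$, and let $P$ be a point of
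weight two of a Hida family $\II$. Suppose that for $\p\in\Sigma$ the character
$\eta_\p(P)$ is unramified, with value $\theta_\p$ at a uniformizer. If
\begin{equation}\label{eq:crit}
\sum_{\p\in\Sigma}s_\p(P)<\min_{\p\in\Sigma}\val(\theta_\p-1),
\end{equation}
then $\II$ has a point of weight two that is Steinberg at every $\p\in\Sigma$.
\end{thm}

\begin{thm}\label{thm:jac}
If a Hida family has a Steinberg point, then its adjoint $\cL$-invariant is
generically non-zero.
\end{thm}

In Theorem \ref{thm:jac} we do not assume that the invariant is non-zero at the
Steinberg point itself. That is unknown in general.

Both theorems rest on the cup product argument by which Greenberg and Stevens
\cite{GS} related the variation of Frobenius to the variation of the weight. We
run it over the whole Hecke algebra, where it yields an exact equation. If
there were no Steinberg point, this equation would make a product of local
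extension classes integral over the ideal generated by the values of the
$\eta_\p-1$. This is incompatible with \eqref{eq:crit}. An extension of
$p$-power degree in which the primes above $p$ are inert raises the right side
of \eqref{eq:crit}, and it can be chosen so that the left side stays bounded.
This gives Theorem \ref{thm:main}. Solvable base change was used to change
levels by Skinner and Wiles \cite{SW}.

The paper is arranged as follows. Section \ref{sec:hida} collects the facts on
Hida families that we use. In Section \ref{sec:GS} we prove the integral
Greenberg--Stevens relation, and in Section \ref{sec:alg} the statement on
integral dependence. Theorems \ref{thm:crit} and \ref{thm:jac} are proved in
Sections \ref{sec:st} and \ref{sec:jac}. In Section \ref{sec:main} we deduce
Theorem \ref{thm:main}. Section \ref{sec:sym} treats symmetric powers.

\section*{Notation}

Let $\val$ be the valuation of $\Qpbar$ with $\val(p)=1$, and fix
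$\iota:\Qpbar\simeq\mathbf C$. Let $\cO$ be the ring of integers of a finite
extension of $\Q_p$. A \emph{point} $P$ of a complete local $\cO$-algebra is a
local $\cO$-homomorphism to the ring of integers of a finite extension of
$\Frac\cO$ in $\Qpbar$. The image of $a$ is written $a(P)$. We enlarge $\cO$
when convenient, replacing a domain by an irreducible component of its scalar
extension.

Let $K/\Q_p$ have degree $m$ and norm $\Nm$. We view characters of $G_K$ as
characters of $K^\times$, with uniformizers corresponding to geometric
Frobenius elements. Thus $\eps(a)=\Nm(a)|a|_K$, and $\eps(p)=1$. We fix a
decomposition
\[
K^\times=\gamma_0^{\Z}\times\mu(K)\times\gamma_1^{\Z_p}\times\dots\times\gamma_m^{\Z_p},
\]
where $\gamma_0$ is a uniformizer, $\gamma_1,\dots,\gamma_m$ are principal
units, and $\Nm(\gamma_i)=1$ for $i\geq2$. Let
$\lambda_0,\dots,\lambda_m\in\Hom(G_K,\Z_p)$ be the dual basis, and let
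$\widehat{K}^\times$ be the $p$-adic completion of $K^\times$. For $K=F_\p$ we
write $m_\p$ and $\gamma_{\p,i}$.

\section{Hida families}\label{sec:hida}

Let $\n$ be an ideal of $F$ prime to $p$. Let $\mathbf h(\n)$ be Hida's
cuspidal nearly ordinary Hecke algebra of tame level $\n$ over $\cO$, with the
Hecke operators at the primes dividing $\n$ omitted. A \emph{Hida family} is a
quotient $\II$ of some $\mathbf h(\n)$ by a minimal prime. It is a complete
noetherian local domain with finite residue field. It carries a continuous
two-dimensional pseudocharacter $T:G_F\to\II$, unramified outside
$\n p\infty$, with determinant $\Delta$. For $\p\mid p$ it carries characters
$\delta_\p,\delta'_\p:G_\p\to\II^\times$ with
$\delta_\p\delta_\p'=\Delta|_{G_\p}$. These functions are defined over
$\mathbf h(\n)$, and their values generate it topologically. Put
\[
\chi_\p=\delta_\p/\delta'_\p,\qquad \eta_\p=\chi_\p\,\eps^{-1}.
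\]

A point $P$ is \emph{arithmetic} if there are integers $\kappa$ and
$k_\tau\geq2$ (for $\tau:F\to\Qpbar$) with $k_\tau\equiv\kappa+1\pmod 2$, such
that $\Delta(P)\eps^{-\kappa}$ has finite order and each character
\[
\mu_\p=\chi_\p(P)\prod_{\tau:F_\p\to\Qpbar}\tau^{1-k_\tau}
\]
of $F_\p^\times$ is smooth. It has \emph{weight two} if $\kappa=1$ and all
$k_\tau=2$. We use the following results of Hida and Wiles
\cite{Hi89a,Hi89b,Wi}.

\medskip\noindent\textbf{(H1)} Let $g_1,\dots,g_r\in G_F$ lift a basis of the
Galois group of the compositum of the $\Z_p$-extensions of $F$. For an
$\cO$-valued point $P$ put
\[
x_{\p,i}=\frac{\eta_\p(\gamma_{\p,i})}{\eta_\p(\gamma_{\p,i})(P)}-1
\quad(1\leq i\leq m_\p),\qquad
w_j=\frac{\Delta(g_j)}{\Delta(g_j)(P)}-1\quad(1\leq j\leq r).
\]
Then $\II$ is a finite extension of the power series ring
$\Lambda=\cO[[x_{\p,i},w_j]]$. We call these variables the \emph{coordinates
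at $P$}.

\medskip\noindent\textbf{(H2)} An arithmetic point $P$ comes from a nearly
ordinary Hilbert cusp form of weight $(k_\tau)$, with automorphic
representation $\pi_P$. Its Galois representation $\rho_P$ is absolutely
irreducible, has trace $T(P)$, and satisfies
\begin{equation}\label{eq:ord}
\rho_P|_{G_\p}\simeq\begin{pmatrix}\delta_\p(P)&b\\0&\delta'_\p(P)\end{pmatrix}.
\end{equation}
The component $\pi_{P,\p}$ is a subquotient of a principal series obtained by
normalized induction from two characters with ratio $\iota\mu_\p$.

\medskip
The coordinates in (H1) differ from Hida's by a change of variables, which is
invertible because $p$ is odd. By (H1) the points of weight two are Zariski
dense. As $\pi_{P,\p}$ is generic, and unitary up to a twist, we have
$|\iota\mu_\p|=|\cdot|_\p^{s}$ with $|s|\leq1$. In particular
\begin{equation}\label{eq:unitary}
|\iota\mu_\p(p)|\geq p^{-m_\p}.
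\end{equation}

A point $Q$ of weight two is \emph{Steinberg at $\p$} if $\eta_\p(Q)=1$. This
says that $\mu_\p=|\cdot|_\p$, so that $\pi_{Q,\p}$ is a twist of the Steinberg
representation. The extension \eqref{eq:ord} then has a class
$q_\p\in H^1(G_\p,\Qpbar(\eps))=\widehat F_\p^\times\otimes\Qpbar$. By
local-global compatibility \cite{Sa} the monodromy operator of
$\rho_Q|_{G_\p}$ is non-zero. So this class is not crystalline, which means that
\begin{equation}\label{eq:mono}
\lambda_0(q_\p)\neq0.
\end{equation}

Let $F'/F$ be a totally real extension. We say that a Hida family $\II'$ over
$F'$ \emph{contains the base change} of $\II$ if there is a continuous
homomorphism $\II'\to\II$ taking the pseudocharacter and the local characters of
$\II'$ to the restrictions of those of $\II$. This relation is transitive.

\begin{lem}\label{lem:bc}
If $F'$ is obtained from $F$ by successive cyclic extensions, such a family
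$\II'$ exists.
\end{lem}
\begin{proof}
Let $P$ run over the points of weight two of $\II$. The base change of $\pi_P$
to $F'$ is cuspidal, since $\pi_P$ is discrete series at infinity and $F'$ is
totally real. It is nearly ordinary, and its tame level divides an ideal $\n'$
independent of $P$. We obtain a continuous homomorphism
$\mathbf h(\n')\to\prod_P\Qpbar$. The compact ring $\II$ embeds as a closed
subring of this product, and it contains the images of the topological
generators. So we have a homomorphism $\mathbf h(\n')\to\II$. Its kernel is
prime, hence contains a minimal prime.
\end{proof}

Finally we quote a theorem of Zhao, which builds on Hida's work \cite{Hi13}.

\begin{thm}[{\cite[Theorem 1]{Zh}}]\label{thm:zhao}
Let $P$ be a point of weight two such that $\pi_P$ does not have CM. If
$[F:\Q]$ is even, suppose that $\pi_P$ is square integrable at some finite
place. Then $\rho_P|_{G_\p}$ is indecomposable for every $\p\mid p$.
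\end{thm}

\section{An integral Greenberg--Stevens relation}\label{sec:GS}

Let $K/\Q_p$ have degree $m$, and let $R$ be a complete noetherian local
$\cO$-algebra with finite residue field. Let $M$ be a finitely generated
$R$-module with trivial Galois action. Kummer theory and local class field
theory give
\[
H^1(G_K,M(\eps))=\widehat K^\times\otimes_{\Z_p}M,\qquad H^2(G_K,M(\eps))=M,
\]
and the cup product of $\lambda_i$ with a class $q$ is $\lambda_i(q)$, up to a
universal sign. This is classical for finite $M$, and the general case follows
by passing to the limit.

Let $\eta:G_K\to1+\m_R$ be a continuous character that is trivial on $\mu(K)$.
Put $t_i=\eta(\gamma_i)-1$ and $\ft=(t_0,\dots,t_m)$. Then
$\eta=\prod_i(1+t_i)^{\lambda_i}$.

\begin{prop}\label{prop:GS}
Let $c:G_K\to R(\eps\eta)$ be a continuous $1$-cocycle, and let
$\bar c\in\widehat K^\times\otimes R/\ft$ be its class modulo $\ft$. There are
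$u_0,\dots,u_m\in R$ such that
\begin{enumerate}
\item $u_i\bmod\ft=\lambda_i(\bar c)$ for all $i$;
\item $t_0u_0+t_1u_1+\dots+t_mu_m=0$;
\item $c(\sigma)\in(u_0,\dots,u_m)+\ft$ for all $\sigma\in G_K^c$.
\end{enumerate}
\end{prop}
\begin{proof}
The cocycle condition can be written as
\[
(\eta(\sigma)-1)\,\eps(\sigma)c(\tau)=c(\sigma\tau)-c(\sigma)-\eps(\sigma)c(\tau).
\]
Reduce it modulo $\ft^2$. The right side is a $2$-coboundary with values in
$(R/\ft^2)(\eps)$. Since $\eta-1\equiv\sum_it_i\lambda_i$, the left side
represents $\sum_it_i(\lambda_i\cup\bar c)$. Hence
$\sum_it_i\lambda_i(\bar c)=0$ in $R/\ft^2$. Choose lifts $\tilde u_i\in R$ of
the $\lambda_i(\bar c)$. Then $\sum_it_i\tilde u_i=\sum_it_ir_i$ for some
$r_i\in\ft$, and the elements $u_i=\tilde u_i-r_i$ satisfy (1) and (2).

Put $\mathfrak b=(u_0,\dots,u_m)+\ft$. By (1) the class of $c$ modulo
$\mathfrak b$ lies in $\mu(K)\otimes R/\mathfrak b$. So $c\bmod\mathfrak b$ is
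the sum of a coboundary and a multiple of the Kummer cocycle of a $p$-power
root of unity. Both vanish on $G_{K(\mu_{p^\infty})}$, which contains $G_K^c$.
This proves (3).
\end{proof}

A Hida family need not carry a free Galois lattice. We therefore produce
integral cocycles from traces. For $g\in G_F$ and $\sigma\in G_\p$ put
\[
c_g(\sigma)=\delta'_\p(\sigma)^{-1}T(g\sigma)-T(g)\in\II .
\]
For $\sigma\in G_\p^c$ this is $T(g\sigma)-T(g)$.

\begin{lem}\label{lem:cocycle}
Let $P$ be an arithmetic point.
\begin{enumerate}
\item The function $c_g$ is a cocycle with values in $\II(\chi_\p)$. Its class
at $P$ is $g_{21}$ times the class of the extension \eqref{eq:ord}, where
$(g_{ij})$ is the matrix of $\rho_P(g)$ in the basis used in \eqref{eq:ord}.
\item We have $s_\p(P)<\infty$ if and only if $\rho_P|_{G_\p}$ is
indecomposable. If this holds at one arithmetic point, it holds generically.
\end{enumerate}
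\end{lem}
\begin{proof}
Multiplying matrices gives $c_g=g_{11}(\chi_\p-1)+g_{21}\,b/\delta'_\p$ at $P$.
This is a cocycle with the stated class. The cocycle identity holds in $\II$
because the arithmetic points are Zariski dense.

As $\rho_P(G_F)$ spans the matrix algebra, $s_\p(P)$ is infinite exactly when
$\rho_P(G_\p^c)=1$. As $\delta_\p(P)\neq\delta_\p'(P)$, this happens exactly
when \eqref{eq:ord} splits. The condition $T(g\sigma)\neq T(g)$ is Zariski open.
\end{proof}

\section{A result on integral dependence}\label{sec:alg}

The last step of the proof below is a case of the classical colon-capturing
property of integral closure; see \cite[\S5.4]{HS}. It allows us to work
without assuming that $R$ is Cohen--Macaulay.

\begin{prop}\label{prop:alg}
Let $R$ be a local domain that is a finite extension of $\cO[[X]]$, where
$X=\{x_1,\dots,x_d\}\sqcup X'$ is a finite set of variables. Let
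$y_a\in\m_R$ and $u_a,v_a\in R$ satisfy
\[
x_au_a+y_av_a\in X'R\qquad(1\leq a\leq d).
\]
Suppose that there is a point $P$ at which all variables in $X$ vanish and
\begin{equation}\label{eq:alg}
\sum_{a=1}^d\min\big(\val u_a(P),\val v_a(P)\big)<\min_a\val y_a(P).
\end{equation}
Then there is a point at which all variables in $X$ and all the $y_a$ vanish.
\end{prop}
\begin{proof}
Assume that there is no such point. Then the finite $\cO$-algebra
$R/(X,y_1,\dots,y_d)$ is killed by some power $p^M$.

For each $a$ choose $e_a\in\{0,1\}$ such that $u_a-e_av_a$ has valuation
$\min(\val u_a(P),\val v_a(P))$ at $P$. We claim that there are integers
$n_a\geq1$ such that, with
\[
f_a=e_a+x_a^{n_a},\qquad z_a=y_a+f_ax_a,
\]
the sequence $(p,z_1,\dots,z_d,X')$ is a system of parameters of $R$. Suppose
that $(p,z_1,\dots,z_{a-1},x_a,\dots,x_d,X')$ is one, as it is for $a=1$. Omit
$x_a$ from it. The resulting ideal has finitely many minimal primes. They have
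dimension one and do not contain $x_a$. Modulo any of them the elements
$y_a+(e_a+x_a^n)x_a$, $n\geq1$, are pairwise distinct, because the difference
of two of them is a unit times a power of $x_a$. So for a suitable $n=n_a$ the
element $z_a$ lies in none of these primes, and it can replace $x_a$. The claim
follows by induction.

Thus $R$ is a finite extension of the power series ring
$B=\cO[[z_1,\dots,z_d,X']]$. Let $\fa\subset B$ be the ideal generated by the
variables. Put $u_a'=u_a-f_av_a$ and $U=\prod_au'_a$. From
\[
x_au_a'+z_av_a=x_au_a+y_av_a\in X'R
\]
we get $x_au'_a\in\fa R$. Then also $y_au'_a=(z_a-f_ax_a)u'_a\in\fa R$. Hence
$U$ multiplies the ideal $(X,y_1,\dots,y_d)$ into $\fa R$, and so
$p^MU\in\fa R$.

The $\fa$-adic order is a valuation $\ord$ of $\Frac B$ with $\ord p=0$. Extend
it to an algebraic closure. It is non-negative on elements integral over $B$.
Applying the $B$-embeddings of $R$ to the relation $p^MU\in\fa R$, we see that
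every conjugate of $U$ has order at least $1$. Let
$Z^e+b_1Z^{e-1}+\dots+b_e$ be the minimal polynomial of $U$ over $\Frac B$. Its
coefficients lie in the normal ring $B$, and $\ord b_i\geq i$. So
$b_i\in\fa^i$.

Let $r$ be the right side of \eqref{eq:alg}. Since $z_a(P)=y_a(P)$, we have
$\val b_i(P)\geq ir$. Therefore $\val U(P)\geq r$. But $f_a(P)=e_a$, so
$\val U(P)$ is the left side of \eqref{eq:alg}. This is a contradiction.
\end{proof}

\section{Existence of Steinberg points}\label{sec:st}

\subsection{The numerical criterion}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We may assume that $P$ is $\cO$-valued. Let $X$ be the set of coordinates at
$P$, and let $\p\in\Sigma$. The values of $\eta_\p$ on $\mu(F_\p)$ are roots of
unity in the domain $\II$. They specialize to $1$ at a point of characteristic
zero, so they equal $1$. By \eqref{eq:crit} we have $\val(\theta_\p-1)>0$, so
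$y_\p=\eta_\p(\gamma_{\p,0})-1$ lies in $\m_\II$. Thus Proposition
\ref{prop:GS} applies to $\eta_\p$, with $t_0=y_\p$ and $t_i=x_{\p,i}$ for
$i\geq1$.

Choose $g$ and $\sigma$ attaining the minimum in \eqref{eq:depth}, and apply
that proposition to $c_g$. We obtain elements $u_{\p,i}\in\II$ with
\begin{equation}\label{eq:rel}
y_\p u_{\p,0}+\sum_{i=1}^{m_\p}x_{\p,i}u_{\p,i}=0 .
\end{equation}
Evaluate assertion (3) of the proposition at $P$. There $c_g(\sigma)$ has
valuation $s_\p(P)$, while the elements of $\ft$ have valuation at least
$\val(\theta_\p-1)>s_\p(P)$. So some $u_{\p,i}(P)$ has valuation at most
$s_\p(P)$. Hence we can choose $i(\p)\geq1$ with
\[
\min\big(\val u_{\p,i(\p)}(P),\val u_{\p,0}(P)\big)\leq s_\p(P).
\]

Now apply Proposition \ref{prop:alg} to the relations \eqref{eq:rel}, with the
$x_{\p,i(\p)}$ for $\p\in\Sigma$ as the distinguished variables. It gives a
point $Q$ at which $X$ and the $y_\p$ vanish. This point has the same weight as
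$P$, and $\eta_\p(Q)=1$ for $\p\in\Sigma$.
\end{proof}

\subsection{Base change}

\begin{prop}\label{prop:pot}
Let $\Sigma$ be a non-empty set of primes above $p$ at which $\II$ is
non-split. There is a totally real field $F'$, obtained from $F$ by successive
cyclic extensions, with the following property. Every Hida family over $F'$
that contains the base change of $\II$ has a point of weight two which is
Steinberg at all primes above $\Sigma$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:cocycle} there is a point $P$ of weight two such that
$\rho=\rho_P$ is indecomposable at every $\p\in\Sigma$. The characters
$\eta_\p(P)$ have finite order on inertia. Solvable Galois extensions with
prescribed completions at finitely many places exist
\cite[Lemma 4.1.2]{CHT}. So there is a totally real solvable Galois extension
$F_1/F$ over which these characters become unramified and residually trivial.
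The restriction of $\rho$ to $G_{F_1}$ is absolutely irreducible, since it is
attached to a cusp form.

Let $\q$ be a prime of $F_1$ above $\p\in\Sigma$, with inertia group $I_\q$.
Some $\sigma\in G_\p^c\subset I_\p$ acts by a non-trivial unipotent matrix.
Replacing $\sigma$ by a power, we may assume that $\sigma\in I_\q$. Choose
$\tau\in I_\q$ with $\chi_\p(P)(\tau)\neq1$. Then the commutator
$\sigma_\q=[\tau,\sigma]$ satisfies $\rho(\sigma_\q)\neq1$. Hence there is
$g_\q\in G_{F_1}$ such that
\[
b_\q=\val\big(\tr\rho(g_\q\sigma_\q)-\tr\rho(g_\q)\big)<\infty .
\]
Fix an integer $b>\sum_\q b_\q$. Let $\theta_\q$ be the value of $\eta_\p(P)$
on a geometric Frobenius element at $\q$. It is a principal unit. So there is a
power $n>1$ of $p$ with $\val(\theta_\q^n-1)\geq b$ for all $\q$.

Fix a stable lattice for $\rho$, and let $L/F_1$ be the finite Galois extension
cut out by $\rho\bmod p^b$. Choose a prime $\mathfrak l\nmid p$ of $F_1$ that
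splits completely in $L(\mu_n)$. As $n$ is odd, the Grunwald--Wang theorem
\cite[Chapter X]{AT} gives a cyclic extension $F'/F_1$ of degree $n$ in which
all primes above $p$ are inert and $\mathfrak l$ is totally ramified. The field
$F'$ is totally real, and $F'\cap L=F_1$.

Let $\II'$ be a family over $F'$ containing the base change of $\II$, and let
$P'$ be its point induced by $P$. Let $\q'$ be the unique prime above $\q$.
Since $I_{\q'}=I_\q$, we have $\sigma_\q\in G_{\q'}^c$. Since $F'\cap L=F_1$,
some $g'\in G_{F'}$ satisfies $\rho(g')\equiv\rho(g_\q)\pmod{p^b}$. As
$b>b_\q$, it follows that $s_{\q'}(P')\leq b_\q$. The character
$\eta_{\q'}(P')$ is unramified, with value $\theta_\q^n$ at a uniformizer. So
\eqref{eq:crit} holds at $P'$, and Theorem \ref{thm:crit} applies.
\end{proof}

\section{The adjoint $\cL$-invariant}\label{sec:jac}

Let $\p_1,\dots,\p_d$ be the primes above $p$. Throughout this section $\II$
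has a Steinberg point $Q$. We take it to be $\cO$-valued and use the
coordinates at $Q$. Consider the derivations
\[
D_\p=\log_p(\Nm\gamma_{\p,1})\,(1+x_{\p,1})\frac{\partial}{\partial x_{\p,1}}
\]
of $\Lambda$. They extend uniquely to $\Frac\II$, and they kill the values of
$\Delta$. For a unit $a$ of $F_\p$, the quotient $D_\q\eta_\p(a)/\eta_\p(a)$ is
$\log_p\Nm(a)$ if $\q=\p$, and $0$ otherwise. Hida's Jacobian is
\[
J=\det\Big(\frac{D_\q\,\eta_\p(p)}{\eta_\p(p)}\Big)_{\p,\q\mid p}\in\Frac\II .
\]

\subsection{Non-vanishing of the Jacobian}

Put $Y_\p=\eta_\p(p)-1$. Let $\II_Q$ be the localization of $\II$ at $\ker Q$.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item $Y_\p$ lies in the ideal $(x_{\p,1},\dots,x_{\p,m_\p})\II_Q$.
\item Let $\fP$ be a prime of $\II$ such that $\fP\cap\Lambda$ is generated by a
set of coordinates that does not contain $x_{\p,1}$. Then $Y_\p\notin\fP$.
\end{enumerate}
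\end{lem}
\begin{proof}
(1) As $\eta_\p(Q)=1$, Proposition \ref{prop:GS} applies to $\eta_\p$. As
$\rho_Q$ is irreducible, we can choose $g$ with $g_{21}\neq0$ at $Q$. The
cocycle $c_g$ gives a relation \eqref{eq:rel}. In it
$u_{\p,0}(Q)=g_{21}\lambda_0(q_\p)$ by Lemma \ref{lem:cocycle}, and this is
non-zero by \eqref{eq:mono}. So $\ft\,\II_Q$ is generated by the $x_{\p,i}$. It
contains $Y_\p$.

(2) Consider the point of $\Lambda$ at which
$x_{\p,1}=\Nm(\gamma_{\p,1})^{p-1}-1$ and all other coordinates vanish. It
kills $\fP\cap\Lambda$, so it extends to a point $P$ of $\II/\fP$. This point
is arithmetic, with $\kappa=1$, with $k_\tau=p+1$ for $\tau$ above $\p$, and
with $k_\tau=2$ otherwise. If $Y_\p(P)=0$, then $\chi_\p(P)(p)=1$ and
$\mu_\p(p)=p^{-pm_\p}$. This contradicts \eqref{eq:unitary}.
\end{proof}

\begin{prop}\label{prop:J}
We have $J\neq0$.
\end{prop}
\begin{proof}
List the coordinates as $Z_1,\dots,Z_N$, in such a way that
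$Z_{N-d+a}=x_{\p_a,1}$ for $1\leq a\leq d$. Embed $\Lambda$ in the field of
iterated Puiseux series
\[
\KK=\Qpbar\{\!\{Z_N\}\!\}\cdots\{\!\{Z_1\}\!\},
\]
which is algebraically closed. The exponent of the leading monomial is a
valuation $\nu=(\nu_1,\dots,\nu_N)$ on $\KK$, with values in $\Q^N$ ordered
lexicographically. The derivations $\partial_j=Z_j\,\partial/\partial Z_j$ act
term by term. So for $f\neq0$,
\begin{equation}\label{eq:log}
\partial_jf/f=\nu_j(f)+(\text{an element of positive valuation}).
\end{equation}

Choose a finite Galois extension of $\Frac\Lambda$ containing $\II$, and embed
it in $\KK$ over $\Lambda$. On the integral closure of $\Lambda$ in this field
$\nu$ is non-negative, and its centre is a prime above $(Z_1,\dots,Z_N)$. The
Galois group permutes these primes transitively. We may therefore choose the
embedding so that the centre of $\nu$ on $\II$ is $\ker Q$. For $0\leq j\leq N$
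let $\fP_j$ consist of $0$ and of the non-zero $f\in\II$ with
$(\nu_1(f),\dots,\nu_j(f))\neq0$. This is a prime ideal contained in $\ker Q$,
and $\fP_j\cap\Lambda=(Z_1,\dots,Z_j)$.

Let $j=N-d+a$. By Lemma \ref{lem:Y}(2) we have $Y_{\p_a}\notin\fP_{j-1}$. The
prime $\fP_j$ contains every $x_{\p_a,i}$, so it contains $Y_{\p_a}$ by Lemma
\ref{lem:Y}(1). Hence $\nu_i(Y_{\p_a})=0$ for $i<j$, and $\nu_j(Y_{\p_a})>0$.
The matrix $(\nu_{N-d+b}(Y_{\p_a}))_{a,b}$ is thus triangular with non-zero
diagonal. By \eqref{eq:log},
\[
\det\big(\partial_{N-d+b}Y_{\p_a}/Y_{\p_a}\big)_{a,b}\neq0 .
\]
Derivations extend uniquely to algebraic extensions in characteristic zero. So
on $\Frac\II$ the derivation $D_{\p_b}$ is a non-zero multiple of
$\partial_{N-d+b}$, and $J$ is a non-zero multiple of this determinant.
\end{proof}

\subsection{Comparison with Greenberg's invariant}

We recall the definition from \cite{Gr,Hi06}. Let $P$ be an arithmetic point
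without CM such that $\eta_\p(P)\neq1$ for all $\p$. Put $V=\ad^0\rho_P$, and
let $\Fil^0_\p V$ be the subspace of matrices that are upper triangular in the
basis of \eqref{eq:ord}. The group $H^1(G_\p,\Fil_\p^0V)$ injects into
$H^1(G_\p,V)$. The difference of the diagonal entries maps it to
$\Hom(F_\p^\times,\Qpbar)$; we write this map as $\xi\mapsto\xi_\p$.

Let $S$ be the set of places dividing $\n p\infty$. Let $\cH$ be the space of
classes $\xi\in H^1(G_{F,S},V)$ that satisfy two conditions at each $\p\mid p$:
the local class comes from $\Fil^0_\p V$, and on the units $\xi_\p$ is a
multiple $\beta_\p(\xi)\log_p\circ\Nm$. We have $H^1_f(F,V)=0$ by
\cite[Theorem B]{NT23}. Under this condition
$\xi\mapsto(\beta_\p(\xi))_\p$ is an isomorphism $\cH\to\Qpbar^{\,d}$. Up to a
non-zero constant, $\cL(V)$ is the determinant of the map
$(\beta_\p(\xi))_\p\mapsto(\xi_\p(p))_\p$.

The identification of $\cL(V)$ with $J(P)$ is due to Hida \cite{Hi06}. We
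repeat the argument to make clear that generically it needs no residual
hypothesis.

\begin{proof}[Proof of Theorem \ref{thm:jac}]
The following conditions on $P$ hold generically:
\begin{itemize}
\item $\II$ is \'etale over $\Lambda$ at $P$, and $J(P)\neq0$ (Proposition
\ref{prop:J});
\item $Y_\p(P)\neq0$ for all $\p$ (Lemma \ref{lem:Y}(2));
\item $\rho_P$ is indecomposable above $p$, and hence has no CM (by
\eqref{eq:mono} and Lemma \ref{lem:cocycle}).
\end{itemize}
Let $P$ satisfy them, let $E$ be its field of values, and let $\q\mid p$. The
map $a\mapsto a(P)+\epsilon\,(D_\q a)(P)$ is a continuous homomorphism from
$\II$ to $E[\epsilon]/(\epsilon^2)$. Since $\rho_P$ is absolutely irreducible,
the image of $T$ is the trace of a deformation $\tilde\rho$ of $\rho_P$
\cite{Ny,Ro}. Its determinant is constant, so it defines a class
$\xi^\q\in H^1(G_{F,S},V)$.

Extend $T$ linearly to the group ring. For $g\in G_F$ and
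$\sigma,\tau\in G_\p$ we have
\begin{equation}\label{eq:trace}
T\big(g\,(\sigma-\delta_\p(\sigma))(\tau-\delta'_\p(\tau))\big)=0,
\end{equation}
because this holds at every arithmetic point. The image of $\tilde\rho$ spans
the matrix algebra. Therefore
$(\tilde\rho(\sigma)-\delta_\p(\sigma))(\tilde\rho(\tau)-\delta'_\p(\tau))=0$.
Take $\tau$ with $\delta_\p(\tau)\neq\delta_\p'(\tau)$ at $P$. The image of the
second factor then contains a vector that is non-zero modulo $\epsilon$, and
$G_\p$ acts on this vector by $\delta_\p$. So $\tilde\rho|_{G_\p}$ is
triangular, and its diagonal characters are the images of $\delta_\p$ and
$\delta'_\p$.

It follows that $\xi^\q_\p=(D_\q\eta_\p/\eta_\p)(P)$. Hence $\xi^\q\in\cH$, and
$\beta_\p(\xi^\q)$ is $1$ for $\p=\q$ and $0$ otherwise. Thus $\cL(V)$ is a
non-zero multiple of $J(P)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
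Suppose that $\II$ is non-split at $\p$. Apply Proposition \ref{prop:pot} with
$\Sigma=\{\p\}$, together with Lemma \ref{lem:bc}. We get a field $F''$ and a
family $\II''$ containing the base change of $\II$. This family has a point $Q$
of weight two that is Steinberg at the primes above $\p$. The representation
$\pi_Q$ is square integrable at these primes. It has no CM, since a CM
representation has no Steinberg component. By Theorem \ref{thm:zhao} the family
$\II''$ is non-split at \emph{every} prime above $p$.

Apply Proposition \ref{prop:pot} and Lemma \ref{lem:bc} again, now to $\II''$
and the set of all primes above $p$. We get a field $F'$ and a family $\II'$
with a Steinberg point. It contains the base change of $\II''$, and hence that
of $\II$. This proves (1), and (2) follows from Theorem \ref{thm:jac}.

Finally let $[F:\Q]$ be odd, and suppose that $\II$ does not satisfy the
hypothesis. By Theorem \ref{thm:zhao} every point of weight two has CM by some
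quadratic extension of $F$. This extension is unramified outside
$\n p\infty$, so there are finitely many possibilities. One of them, say $M$,
occurs on a Zariski dense set of points. Then $T$ vanishes outside $G_M$, which
means that $\II$ has CM.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
Let $P$ be the point attached to $E$. Some $\sigma\in G_\p^c$ acts
non-trivially on $E[p]$, and the image of $G_F$ spans the endomorphisms of
$E[p]$. So $s_\p(P)=0$. The character $\eta_\p(P)$ is unramified, and
$\theta_\p$ is the square of the unit root of Frobenius. Thus
$\theta_\p\equiv a_\p(E)^2\equiv1\pmod p$. Now apply Theorems \ref{thm:crit}
and \ref{thm:jac}.
\end{proof}

\section{Symmetric powers}\label{sec:sym}

We prove Theorem \ref{thm:sym}. In this section $\II$ denotes the normalization
of the given component of the ordinary Hecke algebra over $\Q$. We drop the
index $\p$, and take $\gamma_0=p$ and $\gamma_1=1+p$. Put
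$x=\eta(\gamma_1)-1$ and $y=\eta(\gamma_0)-1$. Then $\II$ is a finite extension
of $\cO[[x]]$.

\subsection{A Steinberg point with non-zero invariant}

As $\bar\rho$ is absolutely irreducible, $T$ is the trace of a representation
$\rho:G_{\Q,S}\to\mathrm{GL}_2(\II)$ \cite{Ny,Ro}. The hypothesis implies that
$\bar\rho|_{G_{\Q_p}}$ is not split. It therefore has a unique stable line, and
$\chi\equiv\omega$ modulo $\m_\II$. In particular $\eta\equiv1$ and
$\delta\not\equiv\delta'$. Using \eqref{eq:trace} as before, we find a basis
$e_1,e_2$ of $\II^2$ in which $\rho|_{G_{\Q_p}}$ is upper triangular with
diagonal $(\delta,\delta')$. Let $c:G_{\Q_p}\to\II(\eps\eta)$ be the cocycle of
this extension.

Proposition \ref{prop:GS} gives $yu_0+xu_1=0$. The reduction of $u_1$ modulo
$\m_\II$ is $\lambda_1$ of the residual extension class, which is non-zero by
hypothesis. So $u_1$ is a unit, and the non-unit $y$ divides $x$. A minimal
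prime of $y\II$ has height one and contains $x$. It thus lies above
$x\cO[[x]]$, and it is the kernel of a point $Q$ of weight two with
$\eta(Q)=1$. The extension class $q$ at this Steinberg point satisfies
\begin{equation}\label{eq:q}
\lambda_1(q)=u_1(Q)\neq0 .
\end{equation}

\subsection{Propagation along the family}

Fix an odd $n\geq1$, and put $\cV=\Sym^{2n}\rho\otimes(\det\rho)^{-n}$. Let
$V_P$ be its fibre at a point $P$, with $p$ inverted. Let $\Fil^i\cV$ be the
span of the $e_1^{n+j}e_2^{n-j}$ with $j\geq i$. The group $G_{\Q_p}$ acts on
$\Fil^i/\Fil^{i+1}$ by $\chi^i$. For $W=\cV$ or $W=V_P$ put
\[
\cH(W)=\ker\big(H^1(G_{\Q,S},W)\to H^1(G_{\Q_p},W/\Fil^0W)\big).
\]
Let $P$ be arithmetic. Then $H^0(G_{\Q_p},W/\Fil^0W)=0$, so a class
$\xi\in\cH(W)$ comes locally from a unique class in $H^1(G_{\Q_p},\Fil^0W)$.
Write the image of the latter in $H^1(G_{\Q_p},\Fil^0/\Fil^1)$ as
$A(\xi)\lambda_0+B(\xi)\lambda_1$.

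The form at $P$ has no CM, since $\bar\rho(G_{\Q_p})$ is not abelian. By
\cite{NT21} its $n$-th symmetric power is cuspidal automorphic. The theorem of
Newton and Thorne on adjoint Selmer groups \cite[Theorem A]{NT23} applies to
it, after a quadratic base change and a twist. For odd $n$ the representation
$V_P$ is a direct summand of the adjoint representation in that theorem. So
\begin{equation}\label{eq:NT}
H^1_f(\Q,V_P)=0 .
\end{equation}
Suppose that $P$ is not one of the finitely many Steinberg points. Under
\eqref{eq:NT} the space $\cH(V_P)$ is a line on which $B$ does not vanish, and
$\cL(V_P)$ is by definition $A/B$, up to a non-zero constant \cite{Gr}.

\begin{lem}\label{lem:AQ}
Every non-zero $\xi\in\cH(V_Q)$ has $A(\xi)\neq0$.
\end{lem}
\begin{proof}
This is the computation made in \cite{Gr} for Tate curves. At $Q$ the module
$\Fil^0/\Fil^2$ is an extension of the trivial character by $\eps$. Its class
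is $nq$, as one sees by expanding $e_1^n(e_2+c\,e_1)^n$. The homomorphism
$A\lambda_0+B\lambda_1$ lifts to a class with values in this extension. So its
cup product with $q$ vanishes:
\[
A\,\lambda_0(q)+B\,\lambda_1(q)=0 .
\]
If $A=0$, then $B=0$ by \eqref{eq:q}, and $\xi$ comes locally from
$\Fil^1V_Q$. The graded pieces of $\Fil^1V_Q$ are positive powers of $\eps$, so
the local class lies in $H^1_g$ \cite{BK}. The Weil--Deligne representations of
$V_Q$ are pure of weight $0$ at all primes. Hence $H^1_g=H^1_f$ at $p$, and
$H^1=H^1_f$ at the other primes. So $\xi\in H^1_f(\Q,V_Q)$, and $\xi=0$ by
\eqref{eq:NT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The ring $\II_Q$ is a discrete valuation ring; let $\varpi$ be a uniformizer.
Let $(G,M)$ be $(G_{\Q,S},\cV)$ or $(G_{\Q_p},\cV/\Fil^0\cV)$. The groups
$H^i(G,M)$ are finitely generated over $\II$ \cite[\S4.2]{Nek}. If $M(Q)$ is
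the fibre at $Q$, we have exact sequences
\begin{equation}\label{eq:spec}
0\to H^i(G,M)_Q/\varpi\to H^i(G,M(Q))\to H^{i+1}(G,M)_Q[\varpi]\to0 .
\end{equation}

As $n$ is odd, the $(-1)$-eigenspace of complex conjugation on $V_Q$ has
dimension $n+1$. By \eqref{eq:spec} and the global Euler characteristic
formula, $H^1(G_{\Q,S},\cV)_Q$ has rank at least $n+1$. The graded pieces of
$V_Q/\Fil^0V_Q$ are $\eps^{-1},\dots,\eps^{-n}$. So its local $H^0$ and $H^2$
vanish, and its local $H^1$ has dimension $n$. By \eqref{eq:spec} the module
$H^1(G_{\Q_p},\cV/\Fil^0\cV)_Q$ is free of rank $n$.

Hence $\cH(\cV)_Q$ is a non-zero direct summand of $H^1(G_{\Q,S},\cV)_Q$. Choose
$\xi\in\cH(\cV)$ that is not divisible by $\varpi$ in this localization. By
\eqref{eq:spec} its specialization at $Q$ is non-zero. By Lemma \ref{lem:AQ}
the element $A(\xi)\in\II$ does not vanish at $Q$. As $\II$ is a
two-dimensional noetherian domain, $A(\xi)$ vanishes at only finitely many
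points. At every other arithmetic point $P$ that is not Steinberg, $\xi$
specializes to a generator of $\cH(V_P)$ with $A\neq0$. So $\cL(V_P)\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} E. Artin, J. Tate, \emph{Class field theory}. Benjamin, 1968.

\bibitem{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain, G. Philibert, \emph{Une
preuve de la conjecture de Mahler--Manin}. Invent. Math. 124 (1996).

\bibitem{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of
motives}. The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{CHT} L. Clozel, M. Harris, R. Taylor, \emph{Automorphy for some
$l$-adic lifts of automorphic mod $l$ Galois representations}. Publ. Math.
IH\'ES 108 (2008).

\bibitem{Gee} T. Gee, \emph{Automorphic lifts of prescribed types}. Math. Ann.
350 (2011).

\bibitem{Gr} R. Greenberg, \emph{Trivial zeros of $p$-adic $L$-functions}.
Contemp. Math. 165 (1994).

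\bibitem{GS} R. Greenberg, G. Stevens, \emph{$p$-adic $L$-functions and
$p$-adic periods of modular forms}. Invent. Math. 111 (1993).

\bibitem{Har12} R. Harron, \emph{On Greenberg's $L$-invariant of the symmetric
sixth power of an ordinary cusp form}. arXiv:1007.2213.

\bibitem{Har13} R. Harron, \emph{The exceptional zero conjecture for symmetric
powers of CM modular forms: the ordinary case}. arXiv:1109.4698.

\bibitem{HJ} R. Harron, A. Jorza, \emph{On symmetric power $\cL$-invariants of
Iwahori level Hilbert modular forms}. arXiv:1310.6244.

\bibitem{Hi89a} H. Hida, \emph{On nearly ordinary Hecke algebras for
$\mathrm{GL}(2)$ over totally real fields}. Adv. Stud. Pure Math. 17 (1989).

\bibitem{Hi89b} H. Hida, \emph{Nearly ordinary Hecke algebras and Galois
representations of several variables}. Algebraic analysis, geometry, and number
theory, Johns Hopkins Univ. Press, 1989.

\bibitem{Hi04} H. Hida, \emph{Greenberg's $\cL$-invariants of adjoint square
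Galois representations}. Int. Math. Res. Not. (2004).

\bibitem{Hi06} H. Hida, \emph{Hilbert modular forms and Iwasawa theory}. Oxford
Univ. Press, 2006.

\bibitem{Hi09} H. Hida, \emph{$\cL$-invariants of Tate curves}. Pure Appl.
Math. Q. 5 (2009).

\bibitem{Hi13} H. Hida, \emph{Local indecomposability of Tate modules of non-CM
abelian varieties with real multiplication}. J. Amer. Math. Soc. 26 (2013).

\bibitem{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings,
and modules}. Cambridge Univ. Press, 2006.

\bibitem{Nek} J. Nekov\'a\v r, \emph{Selmer complexes}. Ast\'erisque 310
(2006).

\bibitem{NT21} J. Newton, J. Thorne, \emph{Symmetric power functoriality for
holomorphic modular forms, II}. Publ. Math. IH\'ES 134 (2021).

\bibitem{NT23} J. Newton, J. Thorne, \emph{Adjoint Selmer groups of automorphic
Galois representations of unitary type}. J. Eur. Math. Soc. 25 (2023).

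\bibitem{Ny} L. Nyssen, \emph{Pseudo-repr\'esentations}. Math. Ann. 306 (1996).

\bibitem{Ri} K. Ribet, \emph{Raising the levels of modular representations}.
S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Birkh\"auser, 1990.

\bibitem{Ro} R. Rouquier, \emph{Caract\'erisation des caract\`eres et
pseudo-caract\`eres}. J. Algebra 180 (1996).

\bibitem{Sa} T. Saito, \emph{Hilbert modular forms and $p$-adic Hodge theory}.
Compos. Math. 145 (2009).

\bibitem{Se} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic
curves}. Benjamin, 1968.

\bibitem{SW} C. Skinner, A. Wiles, \emph{Base change and a problem of Serre}.
Duke Math. J. 107 (2001).

\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations
associated to modular forms}. Invent. Math. 94 (1988).

\bibitem{Zh} B. Zhao, \emph{Local indecomposability of Hilbert modular Galois
representations}. Ann. Inst. Fourier 64 (2014); arXiv:1204.4007.

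\end{thebibliography}

\end{document}
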